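\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{typearea}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\BF}{\operatorname{BF}}
\newcommand{\acts}{\curvearrowright}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{claim}[lemma]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\title[Flow equivalence and orbit equivalence for hyperbolic groups]{Flow equivalence and orbit equivalence for hyperbolic groups and rigidity of their boundary groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Continuous orbit equivalence, flow equivalence, hyperbolic groups, geodesic flows, groupoids, Bowen--Franks groups, Cartan subalgebras.}
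\subjclass[2020]{Primary 20F67; Secondary 22A22, 37B05, 37D40, 46L55}

\begin{document}

\begin{abstract}
We show that a non-elementary torsion-free hyperbolic group is determined up to isomorphism by its geodesic flow, and even by the homeomorphism type of the compact space on which the flow lives. It is also determined by the equivalence class of the groupoid of its boundary action. For these groups, flow equivalence of the geodesic flows, continuous orbit equivalence of the boundary actions, and Cartan-preserving stable isomorphism of the crossed products are therefore all the same as isomorphism of the groups. This carries the correspondence between flows and groupoids, known for shifts of finite type, to all such groups, whatever the dimension of the boundary and the number of ends.

For one-ended groups we also prove a superrigidity theorem for the boundary action, and we identify the mapping class group of the geodesic flow with the outer automorphism group.
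\end{abstract}

\maketitle

\section{Introduction}

Matsumoto and Matui \cite{MM} discovered that the groupoid of an irreducible shift of finite type determines the shift up to flow equivalence. Carlsen, Eilers, Ortega and Restorff \cite{CEOR} removed the irreducibility assumption: two shifts of finite type are flow equivalent exactly when their groupoids are equivalent. They also raised the question of which other shift spaces have such a correspondence between orbit equivalence and flow equivalence.

We take up the same question in a geometric direction. The geodesic flow of a free group is the suspension of a shift of finite type, and the groupoid of that shift is the groupoid of the action of the group on its boundary, cf.~\cite{Sp}. Every non-elementary hyperbolic group $\Gamma$ has a boundary groupoid $\G_\Gamma$ and, by a construction of Gromov \cite{Gr}, a geodesic flow on a compact space $U\Gamma$. How much of $\Gamma$ do these two objects remember?

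There are reasons to expect that they forget a good deal. By Franks' theorem \cite{Fr}, the flow of an infinite irreducible shift of finite type retains only an abelian group and a sign. The topology of the boundary of a free product of one-ended groups and a free group records neither how often a factor occurs nor the rank of the free part \cite{MS}. The crossed product $C^*$-algebra is a Kirchberg algebra \cite{AD,LS} and is classified by its $K$-theory, which is computed in \cite{EM}. Finally, $U\Gamma$ is rarely a manifold and need not be locally connected, so $\Gamma$ cannot simply be read off from its fundamental group.

In the present paper we prove that nothing is forgotten when $\Gamma$ is torsion-free. We first show that the equivalence class of $\G_\Gamma$ determines $\Gamma$ (Theorem~\ref{thm:groupoid}). An equivalence has to match the one-ended free factors by isomorphisms, with multiplicities (Proposition~\ref{prop:factors}), and the total number of free factors is the rank of a group of Bowen--Franks type (Proposition~\ref{prop:rank}). We then show that equivariant covers of the flow space descend to the boundary (Proposition~\ref{prop:descent}). From this we obtain our main result, Theorem~\ref{thm:main}: two non-elementary torsion-free hyperbolic groups $\Gamma$ and $\Lambda$ are isomorphic as soon as their boundary actions are continuously orbit equivalent, or their groupoids are equivalent, or their geodesic flows are flow equivalent, or merely $U\Gamma$ and $U\Lambda$ are homeomorphic.

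For one-ended groups we get more. The boundary action is superrigid unless the boundary is a circle (Corollary~\ref{cor:super}), and in the torsion-free case the mapping class group of the flow is $\operatorname{Out}(\Gamma)$ (Corollary~\ref{cor:mcg}). The latter contrasts with the very large mapping class groups of shifts of finite type \cite{BC}. The consequence for $C^*$-algebras is Corollary~\ref{cor:cstar}.

Several ingredients have precedents. For free groups the results follow from the invariance of the Bowen--Franks group \cite{BF} and from \cite{MM}. It is observed in \cite{Li} that a continuous orbit equivalence of topologically free actions on connected spaces is a conjugacy. This settles continuous orbit equivalence for one-ended groups, though not groupoid equivalence or flow equivalence. Nekrashevych \cite{Ne} has developed a general theory relating hyperbolic groupoids to flows, and Proposition~\ref{prop:descent} is a form of the familiar passage from a hyperbolic flow to its weak stable foliation. The matching of free factors has a measurable analogue due to Alvarez and Gaboriau \cite{AG}.

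The results have two limits. We do not classify hyperbolic groups with torsion: Theorem~\ref{thm:groupoid} allows torsion inside the one-ended factors, but it fails for groups with finite free factors (Remark~\ref{rem:torsion}). And our algebraic statements keep the Cartan subalgebra as part of the data; we prove nothing about isomorphisms that ignore it.

\section{Definitions and notation}

We collect here the facts we need about \emph{hyperbolic groups}, \emph{couplings} and \emph{geodesic flows}. Groups are countable and discrete, and hyperbolic groups are always assumed to be non-elementary. By a \emph{component} of a space we mean a connected component.

\subsection{Hyperbolic groups}\label{sec:hyp}

Our general references are \cite{GH,Gr}. A hyperbolic group $\Gamma$ acts minimally on its boundary $\partial\Gamma$, which is compact, metrisable and without isolated points. We write $\partial^2\Gamma$ for the space of ordered pairs of distinct points of $\partial\Gamma$. An element $\gamma$ of infinite order has exactly two fixed points $\gamma^\pm\in\partial\Gamma$, and $\gamma^n\to\gamma^+$ uniformly on compact subsets of $\partial\Gamma\setminus\{\gamma^-\}$. The pairs $(\gamma^-,\gamma^+)$ are dense in $\partial^2\Gamma$. The group $\Gamma$ has no infinite cyclic normal subgroup, and its finite normal subgroups act trivially on $\partial\Gamma$.

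The action on $\partial^2\Gamma$ is topologically transitive. Indeed, given non-empty open sets $U_1\times U_2$ and $V_1\times V_2$, choose $\gamma$ with $\gamma^-\in U_1$ and $\gamma^+\in V_2$. Then $\gamma^n(U_1\times U_2)$ meets $V_1\times V_2$ for large $n$.

If $\Gamma$ is one-ended, then $\partial\Gamma$ is connected and locally connected, hence locally path connected, and it has no cut point \cite{BM,Sw}.

\subsection{Free products}\label{sec:free}

We call a hyperbolic group \emph{admissible} if it has the form
\begin{equation}\label{eq:grushko}
\Gamma=H_1*\dots*H_k*\FF_r ,
\end{equation}
where $k,r\ge0$, the group $\FF_r$ is free of rank $r$, and each $H_i$ is one-ended and has no non-trivial finite normal subgroup. By Grushko's theorem and Stallings' theorem \cite{St}, every torsion-free hyperbolic group is admissible.

The groups $H_i$ are quasiconvex in $\Gamma$, hence hyperbolic, and $\partial H_i\subseteq\partial\Gamma$. We use the following description of the boundary; see \cite{Bo,MS}. The components of $\partial\Gamma$ with more than one point are the sets $\gamma\,\partial H_i$, where $1\le i\le k$ and $\gamma H_i\in\Gamma/H_i$, and these sets are pairwise distinct. The space of components is the space of ends of $\Gamma$. If $\Gamma$ is not one-ended, then some components are single points, and by minimality these points are dense. In particular, $\partial\Gamma$ is locally connected if and only if $\Gamma$ is one-ended.

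\subsection{Groupoids, covers and couplings}

Let $\Gamma$ act on a locally compact Hausdorff space $X$, and let $\Lambda$ be a group. A \emph{$\Lambda$-cover} of $\Gamma\acts X$ is a space $Z$ with an action of $\Gamma\times\Lambda$ and a $\Gamma$-equivariant covering map $p:Z\to X$, such that $\Lambda$ acts simply transitively on each fibre. A \emph{coupling} between $\Gamma\acts X$ and $\Lambda\acts Y$ is a $\Gamma\times\Lambda$-space $Z$ with maps $p:Z\to X$ and $q:Z\to Y$ that make it a $\Lambda$-cover of $\Gamma\acts X$ and a $\Gamma$-cover of $\Lambda\acts Y$. A coupling is the same thing as an equivalence, in the sense of \cite{MRW}, between the transformation groupoids $\Gamma\ltimes X$ and $\Lambda\ltimes Y$.

The actions are \emph{continuously orbit equivalent} if there are a homeomorphism $h:X\to Y$ and continuous maps $\alpha:\Gamma\times X\to\Lambda$ and $\beta:\Lambda\times Y\to\Gamma$ with
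\[
h(\gamma x)=\alpha(\gamma,x)h(x),\qquad h^{-1}(\lambda y)=\beta(\lambda,y)h^{-1}(y).
\]
For topologically free actions this holds if and only if the transformation groupoids are isomorphic \cite[Theorem 1.2]{Li}.

The \emph{boundary groupoid} of a hyperbolic group is $\G_\Gamma:=\Gamma\ltimes\partial\Gamma$. If $\Gamma$ is torsion-free, then the boundary action is topologically free.

\subsection{Geodesic flows}\label{sec:flow}

A \emph{flow space} for a hyperbolic group $\Gamma$ is the space $F=\partial^2\Gamma\times\RR$, with a proper metric $d$ inducing the product topology and an action of $\Gamma$, such that the following hold.
\begin{enumerate}
\item[(F1)] The action is isometric, proper and cocompact. It covers the action on $\partial^2\Gamma$ and commutes with the flow $\phi_t(a,b,s)=(a,b,s+t)$.
\item[(F2)] The orbit maps $\Gamma\to F$ are quasi-isometries, $F$ is hyperbolic, and $t\mapsto(a,b,t)$ is a geodesic from $a$ to $b$.
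\end{enumerate}
We call $\{(a,b)\}\times\RR$ a \emph{line}, and $a$ and $b$ its \emph{backward} and \emph{forward endpoints}. Flow spaces were constructed by Gromov \cite[8.3.C]{Gr}, see also \cite{Ch}, and in the above form by Mineyev \cite[Theorem 60]{Mi}. Any two of them are related by an equivariant homeomorphism which maps each line to itself and preserves its orientation \cite[8.3.C]{Gr}.

If $\Gamma$ is torsion-free, then it acts freely on $F$. The \emph{geodesic flow} of $\Gamma$ is the induced flow on the compact space $U\Gamma:=\Gamma\backslash F$. A \emph{flow equivalence} is a homeomorphism that sends orbits onto orbits and respects their orientations. Thus the geodesic flow is well defined up to flow equivalence.

We shall use one standard property of hyperbolic spaces: if $(a_n,b_n,t_n)\to\xi\in\partial\Gamma$ in the compactification $F\cup\partial\Gamma$, and $a_n\to a$ and $b_n\to b$ (possibly with $a=b$), then
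\begin{equation}\label{eq:limit}
\xi\in\{a,b\}.
\end{equation}

\section{Covers of connected boundaries}

A connected boundary may have a great many covering spaces; the Menger curve is an example. In this section we show that equivariance rules out almost all of them.

\begin{proposition}\label{prop:covers}
Let $\Gamma$ be a one-ended hyperbolic group, let $p:Z\to\partial\Gamma$ be a $\Lambda$-cover, and let $N\subseteq\Lambda$ be the stabiliser of a component of $Z$. Then $N$ is cyclic, and it is trivial unless $\partial\Gamma$ is a circle.
\end{proposition}

\begin{proof}
A component of $Z$ is a connected regular covering of $\partial\Gamma$ with deck group $N$. So $N$ is cyclic if $\partial\Gamma$ is a circle. Suppose that $\partial\Gamma$ is not a circle. We show that the covering $p$ is trivial.

Let $c$ be a loop in $\partial\Gamma$ which is not surjective. Its image is compact, so it misses $\gamma^-$ for some $\gamma$ of infinite order. For large $n$, the loop $\gamma^nc$ lies in an evenly covered neighbourhood of $\gamma^+$, so all its lifts are closed. By equivariance, all lifts of $c$ are closed. For each $a\in\partial\Gamma$, the set $\partial\Gamma\setminus\{a\}$ is connected and locally path connected. It follows that $p$ is trivial over this set.

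A non-degenerate metric continuum which is disconnected by the removal of any two points is a circle \cite[Theorem 2-28]{HY}. Hence there are $a\ne a'$ such that $\partial\Gamma\setminus\{a,a'\}$ is connected. A section of $p$ over $\partial\Gamma\setminus\{a\}$ and a section over $\partial\Gamma\setminus\{a'\}$ that agree at one point then agree on the whole overlap. So $p$ has a global section, and its translates by $\Lambda$ trivialise $p$.
\end{proof}

\begin{corollary}\label{cor:super}
Let $\Gamma$ be a one-ended hyperbolic group whose boundary is not a circle, and let $\Lambda\acts Y$ be any action on a locally compact Hausdorff space. If $\G_\Gamma$ is equivalent to $\Lambda\ltimes Y$, then $\Gamma$ embeds in $\Lambda$ in such a way that $\Lambda\acts Y$ is conjugate to the induced action $\Lambda\acts\Lambda\times_\Gamma\partial\Gamma$.
\end{corollary}

\begin{proof}
Let $Z$ be a coupling. By Proposition~\ref{prop:covers}, we may write $Z=\Lambda\times\partial\Gamma$, with $\Lambda$ acting by left translation. As $\partial\Gamma$ is connected, $\Gamma$ acts by $\gamma(\lambda,x)=(\lambda\psi(\gamma)^{-1},\gamma x)$ for a homomorphism $\psi:\Gamma\to\Lambda$. The kernel of $\psi$ acts freely and properly on the compact set $\{1\}\times\partial\Gamma$, so it is finite. Being finite and normal, it acts trivially on $\partial\Gamma$, so it is trivial. Finally, $Y=\Gamma\backslash Z$.
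\end{proof}

\section{Equivalence of boundary groupoids}

This section is devoted to the following theorem.

\begin{theorem}\label{thm:groupoid}
Let $\Gamma$ and $\Lambda$ be admissible hyperbolic groups. If $\G_\Gamma$ and $\G_\Lambda$ are equivalent, then $\Gamma$ and $\Lambda$ are isomorphic.
\end{theorem}

We recover the groups $H_i$ in \eqref{eq:grushko} from the components of a coupling, and the number $k+r$ from its compact open subsets. We begin with a general lemma, which will be used again in Section~\ref{sec:flows}. We write $\Gamma_C$ for the stabiliser in $\Gamma$ of a set $C$.

\begin{lemma}\label{lem:components}
Let $(Z,p,q)$ be a coupling between $\Gamma\acts X$ and $\Lambda\acts Y$, and suppose that every component of $X$ and of $Y$ is locally connected. Let $Z_0$ be a component of $Z$, and put $C=p(Z_0)$, $D=q(Z_0)$, $M=\Gamma_{Z_0}$ and $N=\Lambda_{Z_0}$.
\begin{enumerate}
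\item The sets $C$ and $D$ are components. The assignments $Z_0\mapsto C$ and $Z_0\mapsto D$ induce bijections from the $\Gamma\times\Lambda$-orbits of components of $Z$ to the $\Gamma$-orbits of components of $X$ and to the $\Lambda$-orbits of components of $Y$.
\item The group $M$ is normal in $\Gamma_C$, and $N$ is normal in $\Lambda_D$.
\item If $M$ and $N$ are trivial, then $p:Z_0\to C$ and $q:Z_0\to D$ are homeomorphisms, and the resulting homeomorphism $C\to D$ is equivariant for an isomorphism $\Gamma_C\to\Lambda_D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each component of $Z$ is a component of $p^{-1}(C')$ for a unique component $C'$ of $X$. Since $C'$ is connected and locally connected, the components of $p^{-1}(C')$ are coverings of $C'$, and $\Lambda$ permutes them transitively. This proves (1) for $p$, and shows that $p:Z_0\to C$ is a regular covering with deck group $N$. The same applies to $q$.

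Let $S\subseteq\Gamma_C\times\Lambda_D$ be the stabiliser of $Z_0$ in $\Gamma\times\Lambda$. By the transitivity just noted, the projection $S\to\Gamma_C$ is onto, and its kernel is $\{1\}\times N$. Likewise $S\to\Lambda_D$ is onto with kernel $M\times\{1\}$. The image of a normal subgroup under a surjection is normal, which gives (2). If $M$ and $N$ are trivial, then $S$ is the graph of an isomorphism and both coverings have one sheet, which gives (3).
\end{proof}

\begin{proposition}\label{prop:factors}
Let $\Gamma=H_1*\dots*H_k*\FF_r$ and $\Lambda=K_1*\dots*K_l*\FF_s$ be admissible, and let $(Z,p,q)$ be a coupling between their boundary actions. Then $k=l$, and $H_i\cong K_i$ for all $i$ after renumbering. Moreover, $p$ and $q$ map each component of $Z$ homeomorphically onto a component of $\partial\Gamma$ and of $\partial\Lambda$, respectively.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:components} applies, and we use its notation. Since $Z_0$ is a connected covering of both $C$ and $D$, either all three are single points or none of them is. By Section~\ref{sec:free}, the components of $\partial\Gamma$ with more than one point form $k$ orbits, with stabilisers conjugate to $H_1,\dots,H_k$. The analogous statement holds for $\Lambda$. Hence $k=l$.

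Suppose that $Z_0$ is not a point. Then $C$ is the boundary of the one-ended group $\Gamma_C$, and $p^{-1}(C)$ is a $\Lambda$-cover of $\Gamma_C\acts C$. By Proposition~\ref{prop:covers}, $N$ is cyclic. It is also normal in the hyperbolic group $\Lambda_D$, so it is finite, and hence trivial by admissibility. In the same way $M$ is trivial. The remaining assertions now follow from Lemma~\ref{lem:components}(1) and (3).
\end{proof}

For a hyperbolic group $\Gamma$ we define
\[
\BF(\Gamma):=C(\partial\Gamma,\ZZ)_\Gamma=C(\partial\Gamma,\ZZ)\big/\langle f-f\circ\gamma: f\in C(\partial\Gamma,\ZZ),\ \gamma\in\Gamma\rangle .
\]
For a free group this is the Bowen--Franks group of the associated shift of finite type. The unit space of $\G_\Gamma$ need not be totally disconnected, so the invariance of $\BF(\Gamma)$ under equivalence requires an argument.

\begin{proposition}\label{prop:BF}
If $\Gamma$ and $\Lambda$ are admissible and $\G_\Gamma$ and $\G_\Lambda$ are equivalent, then $\BF(\Gamma)\cong\BF(\Lambda)$.
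\end{proposition}

\begin{proof}
Let $(Z,p,q)$ be a coupling. We first show that $p$ has a continuous section. Let $C$ be a component of $\partial\Gamma$. By Proposition~\ref{prop:factors}, there is a compact set $Z_0$ which $p$ maps bijectively onto $C$. A local homeomorphism into a Hausdorff space which is injective on a compact set is injective on some open neighbourhood $O$ of that set. In a compact Hausdorff space, a component is the intersection of its clopen neighbourhoods. Hence the open set $p(O)$ contains a clopen neighbourhood of $C$, and $p$ has a section over it. By compactness, $\partial\Gamma$ has a finite partition into clopen sets over which $p$ has sections. So $p$ has a global section.

Consequently $Z\cong\Lambda\times\partial\Gamma$ as a $\Lambda$-space. Summation over the fibres of $p$ therefore induces an isomorphism $C_c(Z,\ZZ)_\Lambda\to C(\partial\Gamma,\ZZ)$, and this map is $\Gamma$-equivariant. Thus $\BF(\Gamma)\cong C_c(Z,\ZZ)_{\Gamma\times\Lambda}$. By symmetry, the latter group is also isomorphic to $\BF(\Lambda)$.
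\end{proof}

\begin{proposition}\label{prop:rank}
If $\Gamma$ is as in \eqref{eq:grushko}, then the abelian group $\BF(\Gamma)$ has rank $k+r$.
\end{proposition}

\begin{proof}
For $f:\Gamma\to\ZZ$ and $\gamma\in\Gamma$, put $(\gamma\star f)(x)=f(x\gamma)$. This action commutes with left translation, and all coinvariants below are taken with respect to left translation. Identify $\ZZ\Gamma$ with the finitely supported functions, and let
\[
\A=\{f:\Gamma\to\ZZ:\ \gamma\star f-f\in\ZZ\Gamma\text{ for all }\gamma\in\Gamma\}.
\]
These are the functions that change value across only finitely many edges of a Cayley graph. So $\A/\ZZ\Gamma$ is the module of locally constant integer-valued functions on the space of ends, which is $C(\partial\Gamma,\ZZ)$. If $e$ denotes the indicator function of the identity element, it follows that
\begin{equation}\label{eq:BF}
\BF(\Gamma)\cong\A_\Gamma/\ZZ[e].
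\end{equation}

Let $\mathcal D$ be the module of derivations $\delta:\Gamma\to\ZZ\Gamma$, that is, maps satisfying $\delta(\gamma\eta)=\delta(\gamma)+\gamma\star\delta(\eta)$. Sending $f$ to the derivation $\gamma\mapsto\gamma\star f-f$ defines a module map $\A\to\mathcal D$ whose kernel consists of the constant functions. It is onto, since $\delta$ is the image of the function $x\mapsto\delta(x)(1)$.

A derivation of a free product can be prescribed independently on the factors. On $\FF_r$ it is given by its $r$ values on a basis, which are arbitrary. Consider a factor $H_i$. Under $\star$, the module $\ZZ\Gamma$ is a direct sum of copies of $\ZZ H_i$. Since $H_i$ is finitely generated and one-ended, $H^0(H_i,\ZZ\Gamma)=H^1(H_i,\ZZ\Gamma)=0$. So every derivation of $H_i$ has the form $\gamma\mapsto\gamma\star u_i-u_i$ for a unique $u_i\in\ZZ\Gamma$. Therefore $\mathcal D\cong(\ZZ\Gamma)^{k+r}$ is free, the surjection $\A\to\mathcal D$ splits, and
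\[
\A_\Gamma\cong\ZZ[\mathbf 1]\oplus\ZZ^{k+r},
\]
where $\mathbf 1$ is the constant function and $[\mathbf 1]$ has infinite order. By \eqref{eq:BF}, it remains to show that $[e]$ has infinite order.

If $k\ge1$, then the derivation defined by $e$ has $u_1=e$, so the corresponding coordinate of $[e]$ in $\ZZ^{k+r}$ is $1$. If $k=0$, then $\Gamma$ is free with basis $a_1,\dots,a_r$, where $r\ge2$. Let $f_a$ be the indicator function of the reduced words that begin with the letter $a$. The left translate of $\mathbf 1-f_{a^{-1}}$ by $a$ is $f_a$, so $[f_a]+[f_{a^{-1}}]=[\mathbf 1]$. Since $\mathbf 1=e+\sum_j(f_{a_j}+f_{a_j^{-1}})$, we obtain $[e]=(1-r)[\mathbf 1]$, which has infinite order.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:groupoid}]
Write the groups as in Proposition~\ref{prop:factors}. That proposition gives $k=l$ and $H_i\cong K_i$. Propositions~\ref{prop:BF} and~\ref{prop:rank} give $k+r=l+s$. Hence $r=s$ and $\Gamma\cong\Lambda$.
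\end{proof}

\begin{remark}\label{rem:torsion}
Finite free factors cannot be allowed. Let $A=\ZZ/4$, $A'=(\ZZ/2)^2$ and $B=\ZZ/3$. A bijection $A\to A'$ fixing the identity, applied letter by letter to infinite reduced words, gives a homeomorphism $\partial(A*B)\to\partial(A'*B)$. An element of a factor acts by inserting, deleting or changing the first letter of a word. So this homeomorphism is a continuous orbit equivalence, although the groups are not isomorphic.
\end{remark}

\section{Flow equivalence and orbit equivalence for hyperbolic groups}\label{sec:flows}

We can now state the main result.

\begin{theorem}\label{thm:main}
Let $\Gamma$ and $\Lambda$ be non-elementary torsion-free hyperbolic groups. The following are equivalent.
\begin{enumerate}
\item $\Gamma$ and $\Lambda$ are isomorphic.
\item $\Gamma\acts\partial\Gamma$ and $\Lambda\acts\partial\Lambda$ are continuously orbit equivalent.
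\item $\G_\Gamma$ and $\G_\Lambda$ are isomorphic.
\item $\G_\Gamma$ and $\G_\Lambda$ are equivalent.
\item The geodesic flows of $\Gamma$ and $\Lambda$ are flow equivalent.
\item $U\Gamma$ and $U\Lambda$ are homeomorphic.
\end{enumerate}
\end{theorem}

A homeomorphism $U\Gamma\to U\Lambda$ gives a coupling between flow spaces. To use the previous sections we need to push covers of a flow space down to the boundary, which we do by identifying asymptotic lines. We write $\ell(v)$ for the line through a point $v$.

\subsection{Descent to the boundary}

\begin{lemma}\label{lem:asymptotic}
Let $F$ be a flow space for $\Gamma$, let $K\subseteq F$ be compact and let $\epsilon>0$. There is a $T$ such that $d(\phi_tv,\ell(v'))<\epsilon$ whenever $t\ge T$ and $v,v'\in K$ have the same forward endpoint.
\end{lemma}

\begin{proof}
Suppose that this fails for points $v_n,v_n'\in K$ and times $t_n\to\infty$. After passing to a subsequence, there are $\gamma_n\in\Gamma$ such that $\gamma_n\phi_{t_n}v_n$ converges to a point $(a,b,s)\in F$. Then $\gamma_nv_n\to a$ by (F2). Since $d(\gamma_nv_n,\gamma_nv'_n)$ is bounded, $\gamma_nv_n'\to a$ as well.

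Let $a_n'$ and $b_n$ be the endpoints of $\ell(\gamma_nv_n')$. Then $b_n\to b$, and we may assume that $a_n'\to a'$. By \eqref{eq:limit} we have $a\in\{a',b\}$, so $a'=a$. Thus the points $(a_n',b_n,s)\in\ell(\gamma_nv_n')$ also converge to $(a,b,s)$. Hence $d(\phi_{t_n}v_n,\ell(v_n'))\to0$, a contradiction.
\end{proof}

Let $P:W\to F$ be a $\Lambda$-cover of $\Gamma\acts F$. The flow lifts to a flow on $W$, again denoted $\phi$, which commutes with $\Gamma\times\Lambda$. Its orbits will also be called lines. Let $b(w)$ be the forward endpoint of $Pw$. The action of $\Gamma\times\Lambda$ on $W$ is proper and cocompact, so $W$ has an invariant metric $\rho$ inducing its topology \cite{AMN}. Define
\[
w\sim w'\iff\rho(\phi_tw,\ell(w'))\to0\text{ as }t\to+\infty .
\]
This relation is invariant under $\Gamma\times\Lambda$. It depends only on $\rho$ and on the partition of $W$ into oriented lines, and not on how the lines are parametrised.

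\begin{proposition}\label{prop:descent}
The relation $\sim$ is an equivalence relation, and $b$ induces a map $W/{\sim}\to\partial\Gamma$ which makes the quotient space a $\Lambda$-cover of $\Gamma\acts\partial\Gamma$.
\end{proposition}

We prove this through three claims. By cocompactness, any sequence in $W$ can be translated by elements of $\Gamma\times\Lambda$ so that it has a convergent subsequence. Since $P$ is a local homeomorphism, this gives the following two facts.
\begin{enumerate}
\item[(i)] If $\rho(w_n,w_n')\to0$, then $d(Pw_n,Pw_n')\to0$.
\item[(ii)] For each $\eta>0$ there is an $\epsilon>0$ such that, whenever $d(Pw,v)<\epsilon$, the point $v$ has a preimage $w'$ with $\rho(w,w')<\eta$.
\end{enumerate}

\begin{claim}\label{claim:apart}
There is a $\delta>0$ such that $\rho(\ell,\lambda\ell)\ge\delta$ for every line $\ell\subseteq W$ and every $\lambda\in\Lambda\setminus\{1\}$.
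\end{claim}

\begin{proof}
Otherwise $\rho(w_n,\lambda_n\phi_{s_n}w_n)\to0$ for some $w_n$, $s_n$ and $\lambda_n\neq1$. After translating the $w_n$, which conjugates the $\lambda_n$, we may assume that $w_n\to w$. By (i) and (F2), $|s_n|=d(Pw_n,\phi_{s_n}Pw_n)\to0$. So $\phi_{s_n}w_n$ and $\lambda_n\phi_{s_n}w_n$ are distinct points with the same image under $P$, and both sequences converge to $w$. This is impossible, because $P$ is injective near $w$.
\end{proof}

\begin{claim}\label{claim:endpoint}
Suppose that $t_n\to+\infty$ and $\rho(\phi_{t_n}w,\phi_{s_n}w')\to0$. Then $s_n\to+\infty$ and $b(w)=b(w')$.
\end{claim}

\begin{proof}
By (i), $\phi_{s_n}Pw'\to b(w)$, so $|s_n|\to\infty$. It suffices to exclude a subsequence with $s_n\to-\infty$. Along such a subsequence, $b(w)$ would be the backward endpoint $a'$ of $Pw'$. Passing to a further subsequence, choose $\gamma_n$ such that $\gamma_n\phi_{t_n}Pw$ converges to a point $(\alpha,\beta,s)\in F$. Then $\gamma_n\phi_{s_n}Pw'$ has the same limit. Hence $\gamma_nb(w)\to\beta$ and $\gamma_na'\to\alpha$. Since $\alpha\ne\beta$, this contradicts $b(w)=a'$.
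\end{proof}

\begin{claim}\label{claim:holonomy}
If $b(w)=b(w')$, then there is a unique $\lambda(w,w')\in\Lambda$ such that $w\sim\lambda(w,w')w'$. The function $\lambda(\cdot,\cdot)$ is locally constant on $\{(w,w'):b(w)=b(w')\}$.
\end{claim}

\begin{proof}
We have $P^{-1}(\ell(Pw'))=\bigcup_\lambda\lambda\ell(w')$. By Lemma~\ref{lem:asymptotic} and (ii), the distance from $\phi_tw$ to this set tends to $0$ as $t\to+\infty$, uniformly for $w$ and $w'$ in a compact set. Fix a compact neighbourhood of $\{w,w'\}$, and choose $T$ so that this distance is less than $\delta/2$ for all $t\ge T$ and all pairs in the neighbourhood that have a common forward endpoint. The sets
\[
\{t\ge T:\rho(\phi_tw,\lambda\ell(w'))<\delta/2\},\qquad\lambda\in\Lambda,
\]
are open in $[T,\infty)$ and cover it. They are pairwise disjoint by Claim~\ref{claim:apart}. So one of them is all of $[T,\infty)$, and its index is the unique $\lambda$ with $w\sim\lambda w'$. Throughout the neighbourhood, this index is characterised by the existence of an $s$ with $\rho(\phi_Tw,\lambda\phi_sw')<\delta/2$, which is an open condition.
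\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:descent}]
The relation is reflexive. By Claim~\ref{claim:endpoint} it is transitive, and $w\sim w'$ implies $b(w)=b(w')$. If $w\sim w'$, then $w'\sim\lambda w$ for some $\lambda$ by Claim~\ref{claim:holonomy}. Then $w\sim\lambda w$, and uniqueness gives $\lambda=1$. So the relation is symmetric.

Fix $a\in\partial\Gamma$. Every point of $\partial\Gamma\setminus\{a\}$ has an open neighbourhood $V$ with a continuous map $\sigma:V\to W$ such that $P\sigma(x)=(a,x,0)$. Define
\[
\theta:b^{-1}(V)\to V\times\Lambda,\qquad\theta(w)=\bigl(b(w),\lambda(w,\sigma(b(w)))\bigr).
\]
The map $b$ is continuous and open, and the second coordinate of $\theta$ is locally constant. So $\theta$ is continuous and open. It is also surjective and $\Lambda$-equivariant, and its fibres are the equivalence classes. It therefore induces a $\Lambda$-equivariant homeomorphism $b^{-1}(V)/{\sim}\to V\times\Lambda$ over $V$. Since $a$ was arbitrary and $b$ is $\Gamma$-equivariant, the proposition follows.
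\end{proof}

\subsection{Homeomorphisms of flow spaces}

Let $\Gamma$ and $\Lambda$ be torsion-free, with flow spaces $F$ and $F'$, and let $h:U\Gamma\to U\Lambda$ be a homeomorphism. Put
\[
W=\{(v,v')\in F\times F':h(\Gamma v)=\Lambda v'\}.
\]
With the projections $P:W\to F$ and $P':W\to F'$, this is a coupling between $\Gamma\acts F$ and $\Lambda\acts F'$. The space $U\Gamma$ is locally connected if and only if $\partial\Gamma$ is. By Section~\ref{sec:free}, either both groups are one-ended or neither is.

\begin{proposition}\label{prop:oneended}
If the groups are one-ended, then $h$ lifts to a homeomorphism $F\to F'$ which is equivariant for an isomorphism $\Gamma\to\Lambda$.
\end{proposition}

\begin{proof}
The spaces $F$ and $F'$ are locally connected. They are also connected: as the boundary has no cut point, we can change either coordinate of a pair of distinct boundary points without leaving its component.

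Let $W_0$ be a component of $W$. By Lemma~\ref{lem:components}(2), $N=\Lambda_{W_0}$ is normal in $\Lambda$. The image of $W_0$ in the $\Lambda$-cover $W/{\sim}$ of Proposition~\ref{prop:descent} lies in one component, and $N$ stabilises that component. By Proposition~\ref{prop:covers}, $N$ is cyclic. A cyclic normal subgroup of $\Lambda$ is trivial. By symmetry $\Gamma_{W_0}$ is trivial too, and Lemma~\ref{lem:components}(3) completes the proof.
\end{proof}

\begin{proposition}\label{prop:manyends}
If the groups are not one-ended, then $\G_\Gamma$ and $\G_\Lambda$ are equivalent.
\end{proposition}

\begin{proof}
The space $W$ has two partitions into lines, lifted by $P$ and by $P'$. We call them $P$-lines and $P'$-lines, and first show that they are the same. Let $\phi$ be the flow lifted by $P$, and let $\pi':W\to\partial^2\Lambda$ record the endpoints of $P'w$.

Suppose that both endpoints of $Pw$ are one-point components of $\partial\Gamma$. Then $\ell(Pw)$ is a component of $F$, so the $P$-line $\ell$ through $w$ is a component of $W$, homeomorphic to $\RR$. It is therefore a disjoint union of $P'$-lines. Each of these is a continuous injective image of $\RR$, hence an open interval of $\ell$. Since $\ell$ is connected, there is only one. Thus $\pi'(\phi_tw)=\pi'(w)$ for all $t$. Such points $w$ are dense in $W$, so this identity holds for every $w$. Hence each $P$-line is contained in a $P'$-line, and by symmetry the two partitions coincide.

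Next we compare orientations. The difference between the real coordinates of $P'\phi_1w$ and $P'w$ is a continuous, nowhere vanishing function of $w$ which is invariant under $\Gamma\times\Lambda$. Its sign is constant along lines, so it defines a locally constant $\Gamma$-invariant function on $\partial^2\Gamma$. By topological transitivity, the sign is constant. If it is negative, we relabel $F'$ by $(a,b,t)\mapsto(b,a,-t)$, which gives another flow space for $\Lambda$. So we may assume that the orientations agree.

Now choose one invariant metric $\rho$ on $W$. The relations $\sim$ associated with $P$ and with $P'$ are then equal. Applying Proposition~\ref{prop:descent} to both maps, we see that $W/{\sim}$ is a coupling between $\Gamma\acts\partial\Gamma$ and $\Lambda\acts\partial\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
An isomorphism of groups induces a conjugacy of the boundary actions, so (1) implies (2). Conditions (2) and (3) are equivalent by \cite[Theorem 1.2]{Li}, and (3) implies (4). Theorem~\ref{thm:groupoid} shows that (4) implies (1).

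By the uniqueness of flow spaces, (1) implies (5), and (5) clearly implies (6). Assume (6). If the groups are one-ended, then Proposition~\ref{prop:oneended} gives (1). Otherwise Proposition~\ref{prop:manyends} gives (4).
\end{proof}

By the \emph{mapping class group} of the geodesic flow we mean the group of flow equivalences of $U\Gamma$ with itself, modulo those that are isotopic to the identity by an isotopy along the orbits, cf.~\cite{BC}.

\begin{corollary}\label{cor:mcg}
If $\Gamma$ is a one-ended torsion-free hyperbolic group, then the mapping class group of its geodesic flow is isomorphic to $\operatorname{Out}(\Gamma)$.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:oneended}, a flow equivalence $h$ has a lift $\tilde h:F\to F$ which is equivariant for an automorphism $\psi$. As $F$ is connected, the lift is unique up to composition with an element of $\Gamma$. So $h\mapsto[\psi]$ is a homomorphism to $\operatorname{Out}(\Gamma)$. Isotopies lift, so it is constant on isotopy classes. It is onto by the uniqueness of flow spaces, applied to the action of $\Gamma$ on $F$ twisted by a given automorphism.

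Suppose that $[\psi]$ is trivial, and choose $\tilde h$ to commute with $\Gamma$. By cocompactness, $\tilde h$ moves points a bounded distance. It sends oriented lines to oriented lines, so it preserves each line. Thus $\tilde h(a,b,t)=(a,b,g(a,b,t))$, where $g$ is an increasing homeomorphism in $t$. The maps $(a,b,t)\mapsto(a,b,(1-u)t+ug(a,b,t))$, for $0\le u\le1$, are equivariant, because $\Gamma$ changes the real coordinate of a line by a translation. They descend to an isotopy along the orbits from the identity to $h$.
\end{proof}

\section{Crossed product $C^*$-algebras}

We end with the counterpart for hyperbolic groups of the results on Cuntz--Krieger algebras in \cite{CEOR,MM}. Write $A_\Gamma=C(\partial\Gamma)\rtimes_r\Gamma$ and $D_\Gamma=C(\partial\Gamma)$. Let $\mathcal K$ be the algebra of compact operators on $\ell^2(\mathbb N)$, and let $\mathcal C$ be its diagonal subalgebra.

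\begin{corollary}\label{cor:cstar}
Let $\Gamma$ and $\Lambda$ be non-elementary torsion-free hyperbolic groups. The following are equivalent.
\begin{enumerate}
\item $\Gamma$ and $\Lambda$ are isomorphic.
\item There is a $*$-isomorphism $A_\Gamma\to A_\Lambda$ carrying $D_\Gamma$ onto $D_\Lambda$.
\item There is a $*$-isomorphism $A_\Gamma\otimes\mathcal K\to A_\Lambda\otimes\mathcal K$ carrying $D_\Gamma\otimes\mathcal C$ onto $D_\Lambda\otimes\mathcal C$.
\item The geodesic flows of $\Gamma$ and $\Lambda$ are flow equivalent.
\end{enumerate}
\end{corollary}

\begin{proof}
It is clear that (1) implies (2) and that (2) implies (3). Conditions (1) and (4) are equivalent by Theorem~\ref{thm:main}.

Assume (3), and let $\mathcal R=\mathbb N\times\mathbb N$ be the full equivalence relation. The pair $(A_\Gamma\otimes\mathcal K,D_\Gamma\otimes\mathcal C)$ is the Cartan pair of the second countable, Hausdorff, topologically principal \'etale groupoid $\G_\Gamma\times\mathcal R$. By Renault's reconstruction theorem \cite[Proposition 4.13]{Re}, such a groupoid is determined by its Cartan pair. Hence $\G_\Gamma\times\mathcal R\cong\G_\Lambda\times\mathcal R$. So $\G_\Gamma$ and $\G_\Lambda$ are equivalent, and Theorem~\ref{thm:groupoid} gives (1).
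\end{proof}

\end{document}
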